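# On the exact law and the robustness of the minimum $\ell_2$ interpolator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimum $\ell_2$-norm interpolator in linear regression with i.i.d. $\mathcal N(0,\Sigma)$ covariates, for every $\Sigma$ of rank larger than the sample size. We determine its worst-case prediction error under adversarial noise by matching upper and lower bounds. This gives a necessary and sufficient condition for robustness. For noise independent of the design, we identify the error with its sharp constant and bound the relative fluctuations by a single effective dimension. Both results follow from an exact finite-sample formula for the law of the interpolator.

## 1 Introduction

Suppose that we observe
$$\mathbb Y=\mathbb X\beta^*+\xi,$$
where $\mathbb X\in\mathbb R^{n\times p}$ has i.i.d. $\mathcal N(0,\Sigma)$ rows, $\beta^*\in\mathbb R^p$ is fixed and $\xi\in\mathbb R^n$ is a noise. We assume that $\operatorname{rank}\Sigma>n\ge2$. After restriction to the range of $\Sigma$, we may take $\Sigma$ invertible and $p>n$. The minimum norm interpolator and its prediction error are
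$$\hat\beta=\mathbb X^\dagger\mathbb Y=\operatorname{argmin}\{\|\beta\|:\mathbb X\beta=\mathbb Y\},\qquad \mathcal E(\xi)=\|\Sigma^{1/2}(\hat\beta-\beta^*)\|^2 .$$

Let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $\Sigma$. Put $r_k=\sum_{i\ge k}\lambda_i$ and $k^*=\inf\{k:r_k\ge c_0n\lambda_k\}$, with $c_0$ a large constant. Bartlett, Long, Lugosi and Tsigler [2] showed that $\hat\beta$ can predict well when $k^*\le cn$ and the noise is random. Under the same condition, Chinot and Lerasle [6] proved that $\mathcal E(\xi)\lesssim(\|\beta^*\|^2r_{cn}+\|\xi\|^2)/n$ for *every* $\xi$, even one chosen after seeing $\mathbb X$. They also gave a lower bound for independent noise, which matches for some spectra. Chinot, Löffler and van de Geer [7] extended the upper bound to other norms and designs, and proved a minimax lower bound of order $\|\xi\|^2/n$. These results do not determine the worst-case error of $\hat\beta$ for a given pair $(\Sigma,\beta^*)$.

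More is known for independent noise. The bounds of [2] were refined in [13, 14, 18]. In particular, Lecué and Shang [14] match their upper bound with a lower bound in expectation when $k^*\lesssim n$. Sharp constants were obtained for $p\asymp n$ by Hastie, Montanari, Rosset and Tibshirani [11]. In that regime, Han and Xu [10] approximate the law of $\hat\beta$ by that of a ridge estimator in a Gaussian sequence model. Cheng and Montanari [5] and Misiakiewicz and Saeed [16] proved dimension-free versions of the risk formula. For the interpolator, these require conditions on the spectrum. For instance, the bound of [16] needs a tail of effective rank much larger than $n$, and it deteriorates as the trace of that tail decreases. Tails of the risk for isotropic designs were recently studied in [19].

We remove all conditions on the spectrum, for both kinds of noise. Write $\sigma^2=\|\xi\|^2/n$.

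- **Adversarial noise.** The worst noise contributes $\sigma^2(s_1^2+V+V^2)$ to the error, up to constants from above and below. Here $s_1\le1$ and $V$ are explicit functions of the spectrum. We also determine the contribution of each $\beta^*$.
- **Independent noise.** Whatever its distribution, such a noise contributes about $\sigma^2V$. The risk formula of [5, 11, 16] holds with relative error $O(\nu^{-1/2})$ for an explicit effective dimension $\nu$, with absolute constants and no logarithm. Its order of magnitude can be wrong only when $\lambda_{n+1}\ll\lambda_n$, and we give the correct order in that case.

Unlike several of the works above, ours is restricted to Gaussian designs.

Our starting point is that the sequence model description becomes exact if its parameters are allowed to be random. For Gaussian noise,
$$\hat\beta=(\Sigma+\hat\kappa)^{-1}\big(\Sigma\beta^*+\tau^{-1}\Sigma^{1/2}\hat z\big),$$
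where the joint law of $(\hat z,\hat\kappa,\tau)$ is explicit (Theorem 2). We obtain it by a Kac–Rice computation, see [1]. The formula involves determinantal sampling of the eigenvalues. Dereziński, Liang and Mahoney [8] used such sampling to get exact risk formulas for a surrogate design, whereas we keep the i.i.d. design.

Section 2 states and discusses the results, and Section 3 proves them. The appendix contains standard Gaussian estimates and the case of a spectral gap.

**Notations.** The symbol $\|\cdot\|$ denotes the Euclidean norm or the operator norm, and $\|\cdot\|_F$ the Frobenius norm. The letters $c,C$ denote positive absolute constants that may change from line to line, and $\lesssim,\asymp$ hide such constants. We write $a=e^{\pm\varepsilon}b$ for $e^{-\varepsilon}b\le a\le e^\varepsilon b$, and similarly $a=L^{\pm1}b$. We set $\psi(x)=\sqrt x+x$. The standard Gaussian density is $\phi$, and $|S^{n-1}|$ is the area of the unit sphere of $\mathbb R^n$.

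## 2 Main results

For $x>0$, let
$$s_i(x)=\frac{\lambda_i}{\lambda_i+x},\qquad q_i(x)=1-s_i(x),\qquad B(x)=\|x(\Sigma+x)^{-1}\Sigma^{1/2}\beta^*\| .$$
Let $\kappa>0$ be the solution of $\sum_is_i(\kappa)=n$. This is the effective regularization of [5, 11]. We write $s_i,q_i,B$ for the values at $x=\kappa$, and define
$$d=\sum_{i=1}^ps_i^2,\qquad D=\sum_{i=1}^ps_iq_i=n-d,\qquad \nu=D\wedge\frac d{s_1^2}.$$

**Theorem 1.** *There is an absolute constant $C$ such that, for all $t\ge1$ and with $L=Ce^{Ct/D}$, each of the following statements holds with probability at least $1-C(1+D^{-1})e^{-t}$.*

*(i) Simultaneously for all $\sigma\ge0$,*
$$\sup_{\|\xi\|^2\le n\sigma^2}\mathcal E(\xi)=L^{\pm1}\left[\frac{nB^2}{D}+\sigma^2\Big(s_1^2+\frac{nd}{D^2}\Big)\right],$$
*and simultaneously for all $\xi\in\mathbb R^n$,*
$$\|\hat\beta-\beta^*\|^2\le\|\beta^*\|^2+L\frac{\|\xi\|^2}{\kappa D}.$$

*(ii) If $\xi$ is independent of $\mathbb X$ and $\sigma^2=\|\xi\|^2/n$, then*
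$$\mathcal E(\xi)=e^{\pm C\psi(t/\nu)}\,\frac{nB^2+d\sigma^2}{D}\qquad\text{and}\qquad \mathcal E(\xi)\ge\frac{\sigma^2}{LD}\sum_{i\ge t}s_i^2 .$$

Theorem 1 is proved in Sections 3.1–3.4. When $D\ge1$, the choice $t=D$ makes (i) sharp up to absolute constants with probability $1-Ce^{-D}$. For Gaussian noise, the test error $\mathcal E(\xi)+\sigma^2$ concentrates with $D$ in place of $\nu$, see Theorem 3(a).

The bounds lose their force as $D\to0$. This requires a gap at the index $n$, since $D\le1/4$ implies $\lambda_{n+1}\le4D^2\lambda_n$ (Appendix A.2). The usual risk formula then fails: if $p=n+1$ and $\lambda_{n+1}\to0$, then $d/D\to\infty$ while the error has a finite limit. The following corollary covers this case too. Put
$$V=\frac d{D\vee1},\qquad \bar B=B\big(\kappa\,(D\wedge1)\big).$$

**Corollary 1.** *For every $\delta\in(0,1)$ there is $L_\delta$, depending only on $\delta$, such that each of the following holds with probability at least $1-\delta$. For all $\sigma\ge0$,*
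$$\sup_{\|\xi\|^2\le n\sigma^2}\mathcal E(\xi)=L_\delta^{\pm1}\big[(1+V)\bar B^2+\sigma^2(s_1^2+V+V^2)\big].$$
*If $\xi$ is independent of $\mathbb X$ and $\sigma^2=\|\xi\|^2/n$,*
$$\mathcal E(\xi)=L_\delta^{\pm1}\big[(1+V)\bar B^2+\sigma^2V\big].$$

Thus an arbitrary noise costs $O(\|\xi\|^2/n)$ **if and only if** $V=O(1)$. In the terminology of [15], the interpolator is robust exactly when overfitting of independent noise is benign or tempered. When it is catastrophic, an adversary squares the amplification factor.

To compare with [6, Theorem 1], recall its parameters $\rho=\|\beta^*\|+4\|\xi\|/\sqrt{r_{k^*}}$ and
$$r^*(\eta)=\inf\Big\{r>0:\sum_i\lambda_i\wedge r^2\le\eta nr^2\Big\},\qquad \bar r(\gamma)=\sup\Big\{r>0:\sum_i\lambda_i\rho^2\wedge r^2\le\gamma\|\xi\|^2\Big\}.$$
For small $\eta,\gamma$, that theorem gives $\|\hat\beta-\beta^*\|\le\rho$ and $\mathcal E(\xi)\lesssim\rho^2r^*(\eta)^2\vee\sigma^2$. For independent noise it gives $\mathcal E(\xi)\gtrsim\bar r(\gamma)^2\wedge\sigma^2$. These three bounds follow from ours up to constants, with the same exponential confidence.

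**Corollary 2.** *Assume $c_0\ge2$, $k^*\le n/2$, $\eta\le1$ and $\gamma\le1/4$. Then $D\ge n/4$ and $B\le\|\beta^*\|r^*(\eta)/2$. With probability at least $1-Ce^{-n/2}$, for all $\xi$,*
$$\|\hat\beta-\beta^*\|\lesssim\rho,\qquad \mathcal E(\xi)\lesssim B^2+\Big(s_1^2+\frac dn\Big)\frac{\|\xi\|^2}n .$$
*If $\xi\ne0$ is independent of $\mathbb X$, then $\mathcal E(\xi)\gtrsim\bar r(\gamma)^2$ with the same probability.*

Both corollaries are proved in Section 3.5. We close with two examples, in which $\beta^*=0$.

1. *Isotropic design.* Here $s_i=n/p$ and $\nu=D=n(p-n)/p$. The worst-case error is of order $\sigma^2np/(p-n)^2$, in agreement with [4]. For independent noise, $\mathcal E(\xi)$ is distributed as $\|\xi\|^2/\chi^2_{p-n+1}$. Taking $p\le2n$ shows that neither term of $\psi(t/\nu)$ can be improved in general.

2. *Exponential decay.* Let $\lambda_i=e^{-i/m}$ with $1\le m\le cn$ and $p\ge2n$. Then $k^*=\infty$, so [6] does not apply. Summing $s_iq_i\asymp m(s_i-s_{i+1})$ gives $D\lesssim m$. Hence $s_1\ge d/n\ge3/4$ for small $c$, while $s_p\le1/2$, so $D\asymp m$. Independent noise gives an error of order $\sigma^2n/m$, with relative fluctuations $O(m^{-1/2})$. The worst noise gives $\sigma^2n^2/m^2$.

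## 3 Proofs of the main results

We take $\Sigma$ diagonal. A statement holds *at level $t$* if it holds with probability at least $1-C(1+D^{-1})e^{-t}$. The letter $L$ denotes a quantity $Ce^{Ct/D}$ whose constant may change. For every $\xi$,
$$\Sigma^{1/2}(\hat\beta-\beta^*)=y_0+A\xi,\qquad A=\Sigma^{1/2}\mathbb X^\dagger,\quad y_0=\Sigma^{1/2}(\mathbb X^\dagger\mathbb X-I_p)\beta^*. \tag{1}$$

### 3.1 The exact law of the interpolator

We treat Gaussian noise as an extra covariate, with index $0$ and eigenvalue $\lambda_0=0$. Let $G$ be a standard Gaussian matrix with columns $g_0,\dots,g_p\in\mathbb R^n$, so that $\mathbb X$ has columns $\sqrt{\lambda_i}g_i$, $i\ge1$. Let $\xi=\sigma g_0$ for a fixed $\sigma\ge0$. Set
$$\Lambda=\operatorname{diag}(\lambda_0,\dots,\lambda_p),\qquad\theta=(\sigma,\Sigma^{1/2}\beta^*),\qquad K=G\Lambda G^T=\mathbb X\mathbb X^T,$$
and assume $\theta\ne0$. Then $\mathbb Y=G\theta$, and we want the law of
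$$u=\Lambda G^TK^{-1}G\theta-\theta=\big(-\sigma,\ \Sigma^{1/2}(\hat\beta-\beta^*)\big).$$
Note that $Gu=0$. Moreover $u\ne0$ almost surely, because $p>n$.

For $x>0$ and $z\in\mathbb R^{p+1}$, let $S=\operatorname{diag}(s_i(x))_{i\ge0}$ and $R=\operatorname{diag}(q_i(x))_{i\ge0}$, and put
$$Q=\langle z,SRz\rangle,\qquad b=\|R\theta\|,\qquad\zeta=\langle(R-S)z,R\theta\rangle/b .$$
For almost every $z$ we have $Q>0$. Let $\tau$ then be the unique positive root of
$$(\tau b)^2+\zeta\,\tau b=Q, \tag{2}$$
and define
$$v=\tau R\theta,\qquad h=Rz+v,\qquad w=Sz-v,\qquad M=Q+\|v\|^2. \tag{3}$$
Equation (2) says exactly that $\langle h,w\rangle=0$.

Let $P_x$ be the law of the random set $I\subset\{0,\dots,p\}$ that contains each $i$ independently with probability $s_i(x)$. With $\lambda_I=\prod_{i\in I}\lambda_i$, we have $P_x(I)=x^{-|I|}\lambda_I\det R$. Finally, let
$$\Psi_I(h,w)=\|h_I\|^2\|w_{I^c}\|^2+\langle h_I,w_I\rangle^2,\qquad W(z,x)=\frac2M\sum_{|I|=n}P_x(I)\Psi_I(h,w).$$

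**Theorem 2.** *On an extension of the probability space, there is a pair $(\hat z,\hat\kappa)$ with law*
$$W(z,x)\,\phi(z)\,dz\,\frac{dx}x$$
*such that, at $(z,x)=(\hat z,\hat\kappa)$,*
$$u=w/\tau=\tau^{-1}Sz-R\theta\qquad\text{and}\qquad\|w\|^2\sim\chi^2_{n+1}.$$

*Proof.* We first compute the law of an intermediate vector.

**Lemma 1.** *Let $\alpha=K^{-1}G\theta$, $a=\|\alpha\|$ and $h=G^T\alpha/a$. Then $u=a\Lambda h-\theta$ and $a=\langle h,\theta\rangle/\langle h,\Lambda h\rangle$. With $a$ and $u$ viewed as functions of $h$, the vector $h$ has density*
$$\frac{(n-1)!\,|S^{n-1}|}{(2\pi)^{(n-1)/2}}\;\frac{a^n\,\phi(h)}{\langle h,\theta\rangle\|u\|^{n+1}}\sum_{|I|=n}\lambda_I\Psi_I(h,u)\qquad\text{on }\{\langle h,\theta\rangle>0\}.$$

*Proof of Lemma 1.* The expression for $u$ is its definition. The one for $a$ follows from $\langle h,u\rangle=\langle\alpha,Gu\rangle/a=0$. Almost surely, $(a,h)$ lies in the open set
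$$\mathcal U=\{(a,h):a>0,\ \langle h,\Lambda h\rangle>0,\ a\Lambda h\ne\theta\}.$$
Let $f$ be continuous with compact support in $\mathcal U$, and put $F(\alpha')=f(\|\alpha'\|,G^T\alpha'/\|\alpha'\|)$. Let $\phi_\epsilon$ be the centered Gaussian density with variance $\epsilon^2$ in each coordinate. The substitution $y=K\alpha'-G\theta$ and bounded convergence give
$$\mathbb Ef(a,h)=\lim_{\epsilon\to0}\mathbb E\int_{\mathbb R^n}F(\alpha')\det K\;\phi_\epsilon(K\alpha'-G\theta)\,d\alpha' .$$
Exchange the expectation and the integral, and use polar coordinates. By rotation invariance we may take $\alpha'=ae_1$. Then $h$ is the first row of $G$. Call $G'$ the matrix of the other rows and put $u=a\Lambda h-\theta$. Since $K\alpha'-G\theta=Gu$, the expression under the limit equals
$$|S^{n-1}|\iint a^{n-1}f(a,h)\,\phi_\epsilon(\langle h,u\rangle)\;\mathbb E\big[\det K\,\phi_\epsilon(G'u)\mid h\big]\,\phi(h)\,da\,dh .$$

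Given $h$, the vector $G'u$ is $\mathcal N(0,\|u\|^2I_{n-1})$. Also, $\mathbb E[\det K\mid h,G'u=y]$ is a polynomial in $y$ whose coefficients are continuous on $\mathcal U$. The inner expectation therefore converges, uniformly on the support of $f$, to
$$(2\pi\|u\|^2)^{-(n-1)/2}\,\mathbb E[\det K\mid h,G'u=0].$$
The map $a\mapsto\langle h,u\rangle$ is affine, with slope $\langle h,\Lambda h\rangle$ bounded below on this support. So the integral in $a$ stays bounded. Its limit is the remaining integrand evaluated at $a=\langle h,\theta\rangle/\langle h,\Lambda h\rangle$, multiplied by $1/\langle h,\Lambda h\rangle=a/\langle h,\theta\rangle$.

It remains to compute the conditional determinant. By Cauchy–Binet, $\det K=\sum_{|I|=n}\lambda_I\det(G_I)^2$. Given $G'u=0$, the rows of $G'_I$ are i.i.d. centered Gaussian with covariance $T=I_n-u_Iu_I^T/\|u\|^2$. If $T$ is invertible, multiply $G_I$ by $T^{-1/2}$ and orthogonalize the rows successively. The conditional mean of $\det(G_I)^2$ is found to be
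$$(n-1)!\,\det T\;\langle h_I,T^{-1}h_I\rangle=(n-1)!\,\Psi_I(h,u)/\|u\|^2 .$$
The last expression remains valid for singular $T$ by continuity. ∎

Let $\chi^2\sim\chi^2_{n+1}$ be independent of $G$. Define
$$\tau=\chi/\|u\|,\qquad x=1/(a\tau),\qquad w=\tau u,\qquad z=h+w,$$
and take $(\hat z,\hat\kappa)=(z,x)$. Then $w=\Lambda h/x-\tau\theta$, so $z=R^{-1}h-\tau\theta$. As $\langle h,w\rangle=0$, the variables $\tau,h,w$ are those given by (2) and (3). Only the law of $(z,x)$ is left to compute.

Given $h$, the law of $x$ is
$$|S^n|(2\pi)^{-(n+1)/2}(\tau\|u\|)^{n+1}e^{-\|w\|^2/2}\,\frac{dx}x .$$
Orthogonality gives $\phi(h)e^{-\|w\|^2/2}=\phi(z)$. The duplication formula gives $(n-1)!\,|S^{n-1}||S^n|=2(2\pi)^n$. By Lemma 1, the pair $(h,x)$ therefore has law
$$\frac{2\phi(z)}{\tau\langle h,\theta\rangle}\sum_{|I|=n}x^{-n}\lambda_I\Psi_I(h,w)\;dh\,\frac{dx}x. \tag{4}$$

Fix $x$. Then $\tau=\langle h,\Lambda h\rangle/(x\langle h,\theta\rangle)$. Up to null sets, $h\mapsto z=R^{-1}h-\tau\theta$ is a bijection from $\{\langle h,\theta\rangle>0\}$ onto $\mathbb R^{p+1}$, with inverse given by (2) and (3). Its Jacobian is $(1-\langle\nabla\tau,R\theta\rangle)/\det R$, where $\nabla\tau=(2\Lambda h/x-\tau\theta)/\langle h,\theta\rangle$. Using $\Lambda R/x=S$, then (3) and (2),
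$$\langle h,\theta\rangle\big(1-\langle\nabla\tau,R\theta\rangle\big)=\langle(R-S)h,\theta\rangle+\tau\langle\theta,R\theta\rangle=\zeta b+2\tau b^2=M/\tau .$$
Hence $dh=\tau\langle h,\theta\rangle\det R\,dz/M$. Inserting this in (4) proves Theorem 2. ∎

### 3.2 Deviation bounds for Gaussian noise

We now show that the weight $W$ confines $\hat\kappa$ near $\kappa$ and preserves Gaussian tail bounds for $\hat z$. Write $x=\kappa e^\ell$ and
$$\Gamma(\ell)=n\ell+\sum_i\log\frac{1+\lambda_i/x}{1+\lambda_i/\kappa}.$$
Then $P_x(I)=e^{-\Gamma(\ell)}P_\kappa(I)$ whenever $|I|=n$. Moreover $\Gamma(0)=\Gamma'(0)=0$, and
$$|\Gamma'(\ell)|=\sum_i|s_i(x)-s_i|,\qquad\Gamma''(\ell)=\sum_is_i(x)q_i(x)\le D+|\Gamma'(\ell)| . \tag{5}$$
Each of $s_i(x)$, $q_i(x)$ and $s_i(x)q_i(x)$ is within a factor $e^{\pm|\ell|}$ of its value at $\kappa$. In particular $\Gamma''(\ell)\ge De^{-|\ell|}$, and so
$$\Gamma(\ell)\ge D(e^{-|\ell|}-1+|\ell|)\ge D(\ell^2\wedge|\ell|)/e. \tag{6}$$

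**Lemma 2.** *We have*
$$\int_{\mathbb R}\|W(\cdot,\kappa e^\ell)\|_{L^2(\phi)}\,e^{\Gamma(\ell)/2}\,d\ell\le C(1+D^{-1}).$$

*Proof.* Fix $x$ and let $\pi_x=P_x(|I|=n)$. Put
$$U_I=\|(Rz)_I\|^2,\qquad U_I'=\|(Sz)_{I^c}\|^2,\qquad\zeta_I=\langle((R-S)z)_I,(R\theta)_I\rangle/b .$$
By (3), $|\langle h_I,w_I\rangle|\le M+\|v\||\zeta_I|$ and $\|h_I\|^2\|w_{I^c}\|^2\le4(U_I+\|v\|^2)(U_I'+\|v\|^2)$. Therefore
$$\Psi_I(h,w)/M\le4U_IU_I'/Q+4(U_I+U_I')+6M+2\zeta_I^2. \tag{7}$$
For $i\ne j$, exchanging $i$ and $j$ gives
$$P_x(|I|=n,\,i\in I,\,j\notin I)\,q_i(x)s_j(x)=P_x(|I|=n,\,j\in I,\,i\notin I)\,s_i(x)q_j(x)\le\pi_xs_i(x)q_j(x).$$
Multiply by $q_i(x)s_j(x)z_i^2z_j^2$ and sum over $i\ne j$. This yields $\sum_{|I|=n}P_x(I)U_IU_I'\le\pi_xQ^2$.

By (2), $\|v\|\le\sqrt Q+|\zeta|$, so $M\le3Q+2\zeta^2$. Under $\phi$, the variables $z_i,\zeta,\zeta_I$ are centered Gaussian with variance at most $1$. Apply the triangle inequality in $L^2(\phi)$ to (7), and then use (5):
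$$\begin{aligned}\|W(\cdot,x)\|_{L^2(\phi)}&\le C\sum_{|I|=n}P_x(I)\Big(1+\Gamma''(\ell)+\sum_{i\in I}q_i(x)+\sum_{i\notin I}s_i(x)\Big)\\&\le Ce^{-\Gamma(\ell)}\sum_{|I|=n}P_\kappa(I)\Big(1+D+|\Gamma'(\ell)|+\sum_{i\in I}q_i+\sum_{i\notin I}s_i\Big).\end{aligned}$$
After summation over $I$, the last two terms in the parentheses contribute
$$\sum_is_iq_i\,P_\kappa\big(|I\setminus\{i\}|\in\{n-1,n\}\big)\le D\,P_\kappa\big(n-1\le|I|\le n+1\big).$$
Under $P_\kappa$, the characteristic function of $|I|$ has modulus at most $e^{-D(1-\cos\vartheta)}$ at $\vartheta$. Fourier inversion gives $\max_jP_\kappa(|I|=j)\le C/\sqrt{1+D}$. Thus
$$\|W(\cdot,x)\|_{L^2(\phi)}\le C\big(\sqrt{1+D}+|\Gamma'(\ell)|\big)e^{-\Gamma(\ell)}.$$
To conclude, note that $\int|\Gamma'|e^{-\Gamma/2}=4$, and that $\int e^{-\Gamma/2}\le C(D^{-1/2}+D^{-1})$ by (6). ∎

**Theorem 3.** *Let $t\ge1$ and $\varepsilon=\psi(t/D)$.*

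*(a) At level $t$, $\|u\|^2=e^{\pm C\varepsilon}\,n(\sigma^2+B^2)/D$.*

*(b) If $\beta^*=0$ and $\sigma=1$, then at level $t$, $(Ag_0)_i^2=e^{\pm C\varepsilon}s_i^2\hat z_i^2/D$ simultaneously for all $i\ge1$.*

*(c) If a Borel set has standard Gaussian measure at least $1-Ce^{-2t}$, it contains $\hat z$ at level $t$.*

*Proof.* Let $(E_x)_{x>0}$ be a measurable family of sets of Gaussian measure at most $Ce^{-2t}$. Theorem 2, the Cauchy–Schwarz inequality and Lemma 2 give
$$\mathbb P(\hat z\in E_{\hat\kappa})+\mathbb P\big(\Gamma(\log(\hat\kappa/\kappa))>2t\big)\le C(1+D^{-1})e^{-t}.$$
This proves (c). By (6) and Lemma 4 in the appendix, it also shows that, at level $t$,
$$\hat\kappa=e^{\pm C\varepsilon}\kappa,\qquad|\zeta|\le2\sqrt t,\qquad\sum_is_iq_i\hat z_i^2=e^{\pm C\varepsilon}D .$$
On this event, $Q=e^{\pm C\varepsilon}D$ and $b^2=e^{\pm C\varepsilon}(\sigma^2+B^2)$. By (2), the ratio $y=\tau b/\sqrt Q$ satisfies $|y-1/y|=|\zeta|/\sqrt Q$. Hence $y\vee y^{-1}\le1+2\varepsilon e^{C\varepsilon}\le e^{C'\varepsilon}$, and
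$$\tau^{-2}=e^{\pm C\varepsilon}(\sigma^2+B^2)/D.$$
For (a), use $\|u\|^2=\tau^{-2}\|w\|^2$, Lemma 4 and $D\le n$. For (b), use $(Ag_0)_i=u_i=\tau^{-1}s_i(\hat\kappa)\hat z_i$. ∎

From now on, write $g=g_0$. Combine (b), (c) and Lemma 4 with three choices of weights: $s_i^2$, then $s_{i\vee\lceil t\rceil}^2$ when $t\le p$, and finally $s_i^2/\lambda_i=s_iq_i/\kappa$. At level $t$, we obtain
$$\|Ag\|^2=e^{\pm C\psi(t/\nu)}\frac dD,\qquad\|Ag\|^2\ge\frac1{LD}\sum_{i\ge t}s_i^2, \tag{8}$$
$$\|Ag\|^2\le L\,\frac{d+ts_1^2}D,\qquad\|\mathbb X^\dagger g\|^2\le\frac L\kappa. \tag{9}$$
Part (a) with $\sigma=0$ gives, at level $t$,
$$\|y_0\|^2=e^{\pm C\psi(t/D)}\,nB^2/D. \tag{10}$$
This also holds trivially when $\beta^*=0$.

### 3.3 The worst noise

**Theorem 4.** *At level $t$,*
$$\|A\|^2=L^{\pm1}\Big(\frac{s_1^2}n+\frac d{D^2}\Big),\qquad\|\mathbb X^\dagger\|^2\le\frac L{\kappa D}.$$

*Proof of the upper bounds.* We test the matrix on a Gaussian vector, as in [17]. Let $t'=t\vee D$. Projecting $g$ on a top right singular vector of $A$ shows that
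$$\mathbb P\big(\|Ag\|^2\ge t'\|A\|^2\mid\mathbb X\big)\ge ce^{-t'}.$$
Hence $\mathbb P(t'\|A\|^2>y)\le Ce^{t'}\mathbb P(\|Ag\|^2>y)$ for all $y$. Apply (9) at level $2t'$. It follows that $\|A\|^2\le L(d/D^2+s_1^2/D)$ at level $t$. This suffices, because
$$\frac{s_1^2}D=\frac{s_1^2}n+\frac{s_1^2d}{nD}\le\frac{s_1^2}n+\frac d{D^2}.$$
The same argument applies to $\mathbb X^\dagger$.

*Proof of the lower bound.* If $d\ge ns_1^2/8$, then $\nu\ge D/8$. In that case, (8) and the bound $\|g\|^2\le Ln$ give, at level $t$,
$$\|Ag\|^2\ge\frac d{LD},\qquad\|A\|^2\ge\frac d{LnD}. \tag{11}$$
We distinguish two cases.

1) Suppose that $d\le n/8$, so that $D\asymp n$. It is enough to show that $\|A\|^2\ge s_1^2/(Ln)$. Indeed, either $d/D^2\lesssim s_1^2/n$, or (11) applies and supplies the term $d/D^2$.

Let $k=\lceil n/2\rceil$. Since $s_k^2\le d/k\le1/4$, we have $\lambda_i\le2\kappa s_i\le\kappa$ for $i\ge k$. In particular $\sum_{i>k}\lambda_i\le2n\kappa$. Let $f$ be the normalized projection of $g_1$ on $\{g_2,\dots,g_k\}^\perp$. By Lemma 4, at level $t$,
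$$\langle f,g_1\rangle^2\ge n/L,\qquad\sum_{i>k}\lambda_i\langle f,g_i\rangle^2\le Ln\kappa,\qquad\|g_1\|^2\le Ln .$$
The Cauchy–Schwarz inequality then gives
$$(Ag_1)_1=\lambda_1\langle g_1,K^{-1}g_1\rangle\ge\frac{\lambda_1\langle f,g_1\rangle^2}{\langle f,Kf\rangle}\ge\frac{s_1}L .$$
Dividing by $\|g_1\|$ settles this case.

2) Suppose that $d>n/8$. It is enough to show that $\|A\|^2\ge n/(LD^2)$. By (11), there is $L_0=C_0e^{C_0t/D}$, with $C_0\ge1$, such that $\|Ag\|^2\ge n/(L_0D)$ at level $t$. Let $m=C_1L_0D$, where $C_1\ge2$ is chosen below. Note that $m\ge2t$. If $m>n/2$, then $n/D\le L$ and (11) concludes. Assume therefore that $m\le n/2$.

We construct a harmful noise by adding covariates, which act as a ridge penalty (compare [12]). Define $\kappa'$ and $\lambda'$ by
$$\sum_{i=1}^ps_i(\kappa')=n-m,\qquad\frac{\lambda'}{\lambda'+\kappa'}=\frac mn .$$
Consider the design $[\mathbb X,\sqrt{\lambda'}H]$, where $H$ is an independent $n\times n$ standard Gaussian matrix. Its effective regularization is $\kappa'$, and its parameter $D'$ satisfies $D'\ge m(1-m/n)\ge m/2\ge t$.

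Let $(y,y')\in\mathbb R^p\times\mathbb R^n$ be the analogue of $Ag$ for this design. Apply Theorem 3(b), (c) to it. With probability at least $1-Ce^{-t}$,
$$\|y\|^2\le C\frac{n+t}{D'}\le C_2\frac nm,\qquad\|y'\|^2\le C\frac{m^2}{n^2}\,\frac{n+t}{D'}\le C_2\frac mn,\qquad\|H\|^2\le C_2n,$$
where $C_2$ does not depend on $C_1$.

Put $\xi'=Hy'$, so that $\|\xi'\|^2\le C_2^2m$. The vector $\Sigma^{-1/2}y$ lies in the row space of $\mathbb X$, and the interpolation equation reads $\mathbb X\Sigma^{-1/2}y+\xi'=g$. Hence $A\xi'=Ag-y$. Choose $C_1\ge4C_2$. Then $\|y\|\le\|Ag\|/2$, and
$$\|A\|^2\ge\frac{\|A\xi'\|^2}{\|\xi'\|^2}\ge\frac n{4L_0D\,C_2^2m}\ge\frac n{LD^2}.\qquad∎$$

### 3.4 Proof of Theorem 1

(i) By (1), the supremum lies between $\|y_0\|^2+n\sigma^2\|A\|^2$ and twice this quantity. Also, $\|\hat\beta-\beta^*\|^2\le\|\beta^*\|^2+\|\mathbb X^\dagger\xi\|^2$ by orthogonality. We conclude by (10) and Theorem 4.

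(ii) We need a symmetrization lemma.

**Lemma 3.** *Let $\omega$ be uniform on $S^{n-1}$ and independent of a random pair $(y,A)$. For $r>0$ and $0<\epsilon\le1$,*
$$\mathbb P(\|y+A\omega\|<r)^2\le\epsilon^{n-1}+\mathbb P(\|A\omega\|<2r/\epsilon).$$

*Proof.* Let $\omega'$ be an independent copy of $\omega$. Conditioning on $(y,A)$ and using Jensen's inequality, the left side is at most $\mathbb P(\|A(\omega-\omega')\|<2r)$. The direction of $\omega-\omega'$ is uniform. Moreover $\mathbb P(\|\omega-\omega'\|\le\epsilon)\le\epsilon^{n-1}$, because a cap of angular radius $\varphi\le\pi/2$ has normalized measure at most $\sin^{n-1}\varphi$. ∎

Condition on $\xi$. If $\xi=0$, apply (10). Otherwise, by rotation invariance, we may take $\xi=\sigma\sqrt n\,\omega$ with $\omega=g/\|g\|$. Put $\mathcal R_1=nB^2/D$, $\mathcal R_2=d\sigma^2/D$ and $\varepsilon=\psi(t/\nu)$. By (8), (10) and Lemma 4, at level $t$,
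$$\|y_0\|^2=e^{\pm C\varepsilon}\mathcal R_1,\qquad\|A\xi\|^2=e^{\pm C\varepsilon}\mathcal R_2,\qquad\|A\xi\|^2\ge\frac{\sigma^2}{LD}\sum_{i\ge t}s_i^2. \tag{12}$$
The two lower bounds on $\|A\xi\|^2$ also hold at level $2t$, with the same weights and larger constants. Apply Lemma 3 with $\epsilon=e^{-2t/(n-1)}\ge e^{-4t/D}$. At level $t$,
$$\mathcal E(\xi)\ge\tfrac14e^{-C\varepsilon}\mathcal R_2,\qquad\mathcal E(\xi)\ge\frac{\sigma^2}{LD}\sum_{i\ge t}s_i^2. \tag{13}$$
This proves the second claim of (ii). For the first, fix a small absolute constant $c$.

Suppose that $t\le c\nu$. Theorem 4 gives $\|A\|^2\le Cd/(D\nu)$ at level $t$. By concentration on the sphere, conditionally on $\mathbb X$, we have at level $t$
$$|\langle y_0,A\xi\rangle|\le\sigma\sqrt{2t}\,\|A\|\,\|y_0\|\le C\sqrt{t/\nu}\,\sqrt{\mathcal R_1\mathcal R_2}.$$
Expanding $\|y_0+A\xi\|^2$ and using (12) gives the claim.

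Suppose that $t>c\nu$. Absolute constants can now be absorbed in $e^{C\varepsilon}$. The upper bound follows from (12) and the triangle inequality. By (12) and (13),
$$\|y_0\|\le\mathcal E(\xi)^{1/2}+\|A\xi\|\le e^{C\varepsilon}\mathcal E(\xi)^{1/2}.$$
Hence $\mathcal R_1+\mathcal R_2\le e^{C\varepsilon}\mathcal E(\xi)$. ∎

### 3.5 Proof of Corollaries 1 and 2

**Proof of Corollary 1.** Let $\delta'=\delta^2/8$, and let $D_0$ be the threshold given by Proposition 1 in the appendix for $\delta'$. All constants in this proof depend only on $\delta$.

If $D\ge D_0$, apply Theorem 1 with $t$ large enough, noting that $\nu\ge D_0$. For $D\ge1$, we have $n/D=1+V$ and $nd/D^2=V+V^2$. For $D_0\le D<1$, these identities hold up to constants, and $D_0B\le\bar B\le B$.

If $D<D_0$, then $V=d\asymp n$. The first claim, and the upper bound in the second, follow from (1) and Proposition 1. Lemma 3 with $\epsilon=\delta'$ gives $\mathcal E(\xi)\gtrsim n\sigma^2$ with probability at least $1-\delta/2$. On the event of Proposition 1, it follows that $\|y_0\|\le\mathcal E(\xi)^{1/2}+\|A\xi\|\lesssim\mathcal E(\xi)^{1/2}$. This gives the remaining lower bound. ∎

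**Proof of Corollary 2.** We have
$$n\ge\sum_{i\ge k^*}s_i\ge\frac{r_{k^*}}{\lambda_{k^*}+\kappa}\ge c_0ns_{k^*}.$$
Therefore $s_{k^*}\le1/2$, that is $\lambda_{k^*}\le\kappa$, and $r_{k^*}\le2n\kappa$. Since $\sum_{i\ge n/2}s_i\ge n/2$, we get $D\ge n/4$ and $\kappa D\ge r_{k^*}/8$.

Any $r$ in the set defining $r^*(\eta)$ satisfies $\sum_is_i(r^2)\le n$. Thus $\kappa\le r^*(\eta)^2$. Moreover $B^2\le\kappa\|\beta^*\|^2/4$. The upper bounds now follow from Theorem 1(i) with $t=n/2$.

For the lower bound, note that $\lambda_i\rho^2\ge8\sigma^2\lambda_i/\kappa\ge\sigma^2s_i$. Let $r$ belong to the set defining $\bar r(\gamma)$, and put $y=r^2/\sigma^2$. Then $\sum_is_i\wedge y\le n/4$. So the terms with $s_i>y$ contribute at least $n/4$ to $\sum_{i\ge n/2}s_i$, and $\sum_{i\ge n/2}s_i^2\ge ny/4$. The second bound of Theorem 1(ii) gives $\mathcal E(\xi)\gtrsim r^2$. ∎

## A Supplementary material

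### A.1 Weighted chi-square variables

**Lemma 4.** *Let $Z=\sum_ia_iz_i^2$, where the $z_i$ are i.i.d. standard Gaussian, $a_i\ge0$ and $\sum_ia_i\ge k\max_ia_i>0$. Each of the bounds*
$$Z=e^{\pm C\psi(t/k)}\,\mathbb EZ,\qquad Z\le2\,\mathbb EZ+4t\max_ia_i$$
*holds with probability at least $1-2e^{-t}$.*

*Proof.* Normalize $\sum_ia_i=1$. By convexity, for $\mu<k/2$,
$$\log\mathbb Ee^{\mu Z}=-\tfrac12\sum_i\log(1-2\mu a_i)\le-\tfrac k2\log(1-2\mu/k).$$
By Chernoff's method, $\exp(-k(e^y-1-y)/2)$ bounds $\mathbb P(Z\ge e^y)$ for $y>0$ and $\mathbb P(Z\le e^y)$ for $y<0$. The first claim follows since $e^y-1-y\ge(y^2\wedge|y|)/e$. For the second, take $k=1/\max_ia_i$ and $\mu=k/4$. ∎

### A.2 The case of a spectral gap

We use two classical facts.

- If $H$ is an $n\times n$ standard Gaussian matrix, then $\|H^{-1}\|/\sqrt n$ and its inverse are tight, uniformly in $n$. This follows from Edelman's limit law [9].
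- A nonzero polynomial $\Pi$ of degree at most $2$ in Gaussian variables satisfies $\mathbb P(|\Pi|\le\epsilon\|\Pi\|_{L^2})\le C\sqrt\epsilon$ (Carbery and Wright [3]).

**Proposition 1.** *Let $\omega$ be uniform on $S^{n-1}$ and independent of $\mathbb X$. For every $\delta\in(0,1)$ there are $D_0\in(0,1/4]$ and $L_\delta$, depending only on $\delta$, with the following property. If $D\le D_0$, then with probability at least $1-\delta$,*
$$\|A\|^2=L_\delta^{\pm1}n,\qquad\|A\omega\|^2=L_\delta^{\pm1},\qquad\|y_0\|^2=L_\delta^{\pm1}n\bar B^2.$$

*Proof.* Write $U\preceq U'$ if, for every $\delta$, we have $\mathbb P(U>C_\delta U')\le\delta$ with $C_\delta$ depending only on $\delta$. Assume $D\le1/4$. Let $J=\{1,\dots,n\}$ and $T=\{n+1,\dots,p\}$.

Since $\sum_is_i\wedge q_i\le2D<1$ and $\sum_is_i=n$, exactly $n$ of the $s_i$ exceed $1/2$. Moreover $\sum_Jq_i=\sum_Ts_i\in[D/2,D]$. Hence
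$$\mu:=\operatorname{Tr}\Sigma_T\in[\kappa D/2,2\kappa D],\qquad\mu':=\operatorname{Tr}\Sigma_J^{-1}\le2D/\kappa,\qquad\lambda_{n+1}/\lambda_n\le\mu\mu'\le4D^2.$$
Put $\theta=\Sigma^{1/2}\beta^*$ and $y=\Sigma_J^{-1}\theta_J$. As $\lambda_i\ge\kappa$ on $J$ and $\lambda_i\le2\kappa D$ on $T$, we have $\bar B\asymp\|\theta_T\|+\mu\|y\|$.

Let $H=G_J$, $K_J=H\Sigma_JH^T$ and $\alpha=H^{-T}y$. Let $H_1$ be $H$ with two rows removed. By interlacing, $\|H^{-1}\|_F^2\le2\|H^{-1}\|^2+\operatorname{Tr}(H_1H_1^T)^{-1}$, and the last term has mean $n-2$. So $\|H^{-1}\|_F\preceq\sqrt n$. Since the singular vectors of $H$ are uniformly distributed given its singular values, it follows that $\operatorname{Tr}K_J^{-1}\preceq\mu'$ and $\|\alpha\|\preceq\|y\|$.

With $Z=G_T\Sigma_T^{1/2}$, we have $K=K_J+ZZ^T$. Woodbury's identity gives
$$A=\begin{pmatrix}H^{-1}\\0\end{pmatrix}+F(I_{p-n}+E)^{-1}Z^TK_J^{-1},\qquad F=\begin{pmatrix}-H^{-1}Z\\\Sigma_T^{1/2}\end{pmatrix},\quad E=Z^TK_J^{-1}Z .$$
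Markov's inequality, applied conditionally on $H$, yields
$$\|F\|\preceq\sqrt{n\mu},\qquad\|E\|\preceq\mu\mu',\qquad\|Z^TK_J^{-1}\|_F\preceq\sqrt\mu\,\mu',\qquad\|Z^T\alpha\|\preceq\sqrt\mu\,\|y\|,$$
$$\|H^{-1}G_T\theta_T\|\preceq\sqrt n\|\theta_T\|,\qquad\|Z^TK_J^{-1}G_T\theta_T\|\le\|E\|^{1/2}\|K_J^{-1/2}G_T\theta_T\|\preceq\sqrt\mu\,\mu'\|\theta_T\| .$$
Now $y_0=A(H\theta_J+G_T\theta_T)-\theta$ and $K_J^{-1}H\theta_J=\alpha$. Define
$$\tilde y_0=\begin{pmatrix}H^{-1}G_T\theta_T\\-\theta_T\end{pmatrix}+FZ^T\alpha .$$
Since $E$ is positive semi-definite, the preceding bounds give $\|\tilde y_0\|\preceq\sqrt n\bar B$ and
$$\Big\|A-\begin{pmatrix}H^{-1}\\0\end{pmatrix}\Big\|_F\preceq D^2\sqrt n,\qquad\|y_0-\tilde y_0\|\preceq D^2\sqrt n\,\bar B. \tag{14}$$

We next bound the leading terms from below. Choose unit vectors $f_1,f_2$ with $H^{-1}f_2=\|H^{-1}\|f_1$ and $H^{-T}f_1=\|H^{-1}\|f_2$. Since $\|H^{-1}\omega\|\ge\|H^{-1}\||\langle f_2,\omega\rangle|$, we have $1\preceq\|H^{-1}\omega\|$. Also,
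$$\|\tilde y_0\|\ge|\langle f_1,(\tilde y_0)_J\rangle|=\|H^{-1}\|\,|\Pi|,\qquad\Pi=\langle f_2,G_T\theta_T-ZZ^T\alpha\rangle .$$
Given $H$, the variable $\Pi$ is a polynomial of degree at most $2$ in $G_T$. Keeping only its linear part and its mean,
$$\mathbb E[\Pi^2\mid H]\ge\|\theta_T\|^2+\mu^2\|H^{-1}\|^2\langle f_1,y\rangle^2 .$$
The vector $f_1$ is uniform up to sign, so $\|y\|\preceq\sqrt n|\langle f_1,y\rangle|$. The two classical facts then give $\sqrt n\bar B\preceq\|\tilde y_0\|$.

Finally, $\|N\omega\|\preceq\|N\|_F/\sqrt n$ for any matrix $N$ independent of $\omega$. Thus the leading terms have the claimed orders, and the errors in (14) are at most half of them once $D_0$ is small enough. ∎
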